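\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\setcounter{tocdepth}{1}
\title{On Schwartz Equivalence of Arbitrary Planar Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46A11, Secondary 30C62, 57Q15}

\begin{abstract}
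We prove that two open subsets of the plane are Schwartz equivalent if and only if some homeomorphism between them changes the spherical distance to the boundary by at most a power. No regularity is required of the sets or of the homeomorphism. It follows that a simply-connected domain is Schwartz equivalent to the unit disc exactly when it has no bottlenecks that are narrower than polynomial. This extends the theorem of Prywes and Shaviv on quasidiscs to the largest possible class. We classify the domains of arbitrary connectivity that have no such bottlenecks, and show that each is Schwartz equivalent to a circle domain. We also show that our criterion fails in every dimension greater than two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The Schwartz space $\cS(U)$ of an open set $U\subset\bR^n$ consists of the Schwartz functions on $\bR^n$ that vanish to infinite order at every point outside $U$. A diffeomorphism $\phi\colon U\to V$ is a \emph{Schwartz equivalence} if $f\mapsto f\circ\phi$ is an isomorphism of Fr\'echet spaces from $\cS(V)$ onto $\cS(U)$, and $U$ and $V$ are \emph{Schwartz equivalent} if such a diffeomorphism exists. In this paper we determine when this happens in the plane.

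\subsection*{Historic motivation.}
Schwartz functions on a manifold can be defined through charts only if the transition maps are Schwartz equivalences. Semi-algebraic diffeomorphisms have this property, which underlies the theory of Schwartz functions on Nash manifolds \cite{AG}. Shaviv \cite{Shaviv} extended it to diffeomorphisms definable in a polynomially bounded o-minimal structure, and asked what Schwartz equivalent open sets must have in common when no definability is assumed.

\subsection*{The problem of Schwartz equivalence in the plane.}
The closest earlier work, and to our knowledge the strongest on this problem, is that of Prywes and Shaviv \cite{PS}. Their main theorem says that all quasidiscs lie in one Schwartz equivalence class. They also treat complements of quasiarcs, domains bounded by finitely many quasicircles and countably many points, and certain exponential cusps. In the negative direction they present an example, due to Nazarov, of a simply-connected domain that is not Schwartz equivalent to the unit disc $\bD$. It is a chain of discs joined by extremely thin corridors.

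We will see that Nazarov's obstruction is the only one. For an open set $U\subset\bR^n$ and $x\in U$ put
\[
w_U(x):=\max\Big\{2,\ |x|,\ \frac1{\dist(x,\bR^n\setminus U)}\Big\},
\]
where the last entry is $0$ if $U=\bR^n$.

\begin{definition}\label{def-main}
A homeomorphism $h\colon U\to V$ is \emph{moderate} if there is $A\geq1$ such that
\begin{equation}\label{eq-moderate}
w_U(x)^{1/A}\leq w_V(h(x))\leq w_U(x)^A\qquad\text{for all }x\in U.
\end{equation}
A domain $U$ is \emph{polynomially connected} if there are $x_0\in U$ and $A\geq1$ such that every $x\in U$ can be joined to $x_0$ by a path in $U$ on which $w_U\leq w_U(x)^A$.
\end{definition}

No modulus of continuity is imposed on $h$, and no bound on the length of the path. Moderate homeomorphisms clearly preserve polynomial connectedness.

\subsection*{Main results.}
We prove the following.
\begin{enumerate}
\item Two open subsets of $\bR^2$ are Schwartz equivalent if and only if there is a moderate homeomorphism between them (Theorem \ref{thm-main}).
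\item A simply-connected planar domain is Schwartz equivalent to $\bD$ if and only if it is polynomially connected. The same condition characterizes the finitely connected domains that are Schwartz equivalent to a circle domain (Corollary \ref{cor-disc}).
\item Two polynomially connected planar domains are Schwartz equivalent if and only if their spaces of complementary components, equipped with a natural ultrametric, are bi-H\"older equivalent (Theorem \ref{thm-ends}).
\item Every polynomially connected planar domain is Schwartz equivalent to a circle domain, even if it has uncountably many complementary components. This remains true after a relatively closed totally disconnected set is deleted from it (Theorem \ref{thm-koebe}).
\item For every $n\geq3$ there are two domains in $\bR^n$ that are related by a moderate diffeomorphism and are not Schwartz equivalent (Theorem \ref{thm-higher}).
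\end{enumerate}

\subsection*{Quasidiscs and H\"older domains.}
The main argument of \cite{PS} uses a bi-H\"older conformal map, whose derivatives are bounded by Cauchy's estimates. By (1), conformality is not needed: every planar open set is Schwartz equivalent to its image under any quasiconformal map of the plane (Corollary \ref{cor-qc}). The theorem on quasidiscs corresponds to the case of a round disc. By (2), the class of the disc also contains all H\"older domains, all star-shaped domains, and monotone cusps of any sharpness (Example \ref{ex-disc}). Result (4) extends the Koebe-type theorem \cite[Theorem 6.1]{PS}.

\subsection*{Piecewise linear maps.}
A moderate homeomorphism may twist a domain arbitrarily fast, so we do not try to approximate it. We cut $U$ into shells of the approximate form $\{R\leq w_U\leq R^C\}$, each made of polynomially many small squares, and rebuild the homeomorphism on each shell. This is possible because homeomorphic polygonal regions are homeomorphic by a map of polynomial complexity.

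When complexity means the number of triangles, this fact is due to Aronov, Seidel and Souvaine \cite{ASS} for polygons, and to Babikov, Souvaine and Wenger \cite{BSW} for polygons with holes. Matou\v sek, Sedgwick, Tancer and Wagner \cite{MSTW} showed that a system of curves can be untangled by a homeomorphism so as to have polynomially many crossings with another one. We need versions of these results that also bound the shapes of the triangles, and we prove them directly. A related polynomial bound for bi-Lipschitz extensions is in \cite{DP}. We then smooth the map first along edges and then at vertices. This scheme is classical (see \cite{Mu,MP}), and our task is to bound all derivatives. Result (3) is a quantitative form of the Ker\'ekj\'art\'o--Richards classification of surfaces \cite{Ri}, and its proof follows the same pattern of matching exhaustions.

\subsection*{Structure of this paper.}
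Section \ref{sec-prelim} contains the facts we need on Schwartz functions and plane topology. Section \ref{sec-height} treats compact polygonal regions. In Section \ref{sec-pl} we replace a moderate homeomorphism by a piecewise linear one, and in Section \ref{sec-smooth} we smooth it and obtain (1). Sections \ref{sec-ends} and \ref{sec-koebe} prove (2)--(4), and Section \ref{sec-higher} proves (5). Section \ref{sec-examples} gives examples, including a continuum of pairwise inequivalent simply-connected domains.

\subsection*{Notation}
Open sets are non-empty, a domain is a connected open set, and smooth means $C^\infty$. For a multi-index $k$, the corresponding partial derivative is $f^{(k)}$, and $Df$ is the differential. We identify $\bR^2$ with $\bC$. The geodesic distance on the Riemann sphere $\hC$ is denoted by $\dist_s$ and is scaled so that $\hC$ has diameter $1/2$. A circle domain is a domain whose complementary components in $\hC$ are points or closed round discs.

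\section{Preliminaries}\label{sec-prelim}

\subsection*{Schwartz functions}
The topology of $\cS(U)$ is the one induced from $\cS(\bR^n)$. We regard elements of $\cS(U)$ as functions on $U$. Since $w_U\geq2$, a constant factor can always be absorbed into a power of $w_U$.

\begin{lemma}[cf.\ {\cite[Proposition 3.2.2]{Shaviv}}]\label{lem-norms}
A smooth function $f$ on an open set $U\subset\bR^n$ lies in $\cS(U)$ if and only if all the norms
\[
\|f\|_{U,m}:=\max_{|k|\leq m}\ \sup_U\ w_U^m|f^{(k)}|,\qquad m=0,1,2,\dots,
\]
are finite. These norms define the topology of $\cS(U)$.
\end{lemma}

\begin{proof}
We may assume $U\neq\bR^n$. For $f\in\cS(U)$, Taylor's theorem at a nearest point of the complement gives
\[
|f^{(k)}(x)|\leq C_m\dist(x,\bR^n\setminus U)^m\max_{|l|=|k|+m}\sup|f^{(l)}|.
\]
So $\|f\|_{U,m}$ is bounded by finitely many of the usual seminorms, and each usual seminorm is plainly bounded by some $\|f\|_{U,m}$. Conversely, suppose all these norms are finite. The extension of $f^{(k)}$ by zero is $O(|x-z|^2)$ at every $z\notin U$, so it is differentiable there with zero differential. By induction the extension of $f$ is smooth and flat outside $U$, and it lies in $\cS(\bR^n)$.
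\end{proof}

The first part of the next lemma tests a map on bump functions, as in Nazarov's example. The second is the chain rule argument of \cite[Theorem 3.4]{PS}.

\begin{lemma}\label{lem-tempered}
Let $\phi\colon U\to V$ be a diffeomorphism between open subsets of $\bR^n$.
\begin{enumerate}
\item If $\phi$ is a Schwartz equivalence, then $\phi$ is moderate and $\|D\phi\|\leq w_U^A$ for some $A$.
\item Suppose $\phi$ is moderate and there are constants $C$ and $C_k$ with $|\det D\phi|\geq w_U^{-C}$ and $|\phi^{(k)}|\leq w_U^{C_k}$ for all $|k|\geq1$. Then $\phi$ is a Schwartz equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By continuity, there are $C$ and $m$ with $\|f\circ\phi\|_{U,1}\leq C\|f\|_{V,m}$ for all $f\in\cS(V)$. Fix a smooth $\chi$ that is supported in the unit ball and equals $1$ near $0$. Given $x\in U$, put $y=\phi(x)$, $W=w_V(y)$ and $b(z)=\chi(2W(z-y))$. On the support of $b$ we have $w_V\leq2W$. Hence the norms $\|\cdot\|_{V,m}$ of $b(z)$ and of $(z_i-y_i)b(z)$ are at most $C'W^{2m}$. Evaluating the pullback of the first function, and the gradients of the pullbacks of the others, at $x$ gives
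\[
w_U(x)+\|D\phi(x)\|\leq C''w_V(\phi(x))^{2m}.
\]
The same argument applies to $\phi^{-1}$, and (1) follows.

(2) Each derivative of $f\circ\phi$ is a finite sum of products of a function $f^{(l)}\circ\phi$ with derivatives of $\phi$. So the hypotheses give $\|f\circ\phi\|_{U,m}\leq C'\|f\|_{V,m'}$, with $C'$ and $m'$ independent of $f$. For $|k|\geq1$, the components of $(\phi^{-1})^{(k)}\circ\phi$ are polynomials in the derivatives of $\phi$ and in $1/\det D\phi$. Therefore the same estimate holds for $\phi^{-1}$.
\end{proof}

For an open set $U\subset\bC$ let $\delta_U(x):=\dist_s(x,\hC\setminus U)\in(0,1/2]$. There is an absolute constant $C$ such that
\begin{equation}\label{eq-spherical}
C^{-1}w_U\leq1/\delta_U\leq Cw_U^3.
\end{equation}
Indeed, $\dist_s(x,y)$ is comparable to $|x-y|(1+|x|)^{-1}(1+|y|)^{-1}$ and $\dist_s(x,\infty)$ is comparable to $(1+|x|)^{-1}$. This gives the first inequality, and the second follows from $1+|y|\leq1+|x|+|x-y|$. Thus $w_U$ may be replaced by $1/\delta_U$ throughout Definition \ref{def-main}.

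\subsection*{Plane topology}
By a \emph{surface} we mean a compact two-dimensional submanifold with boundary of $\hC$, other than $\hC$ itself. It may be disconnected or empty. A \emph{disc} or an \emph{annulus} is a surface of that topological type. The \emph{holes} of a connected surface are the closures of its complementary components in $\hC$. They are pairwise disjoint discs. We will use the following classical consequence of the Schoenflies theorem and the classification of compact surfaces (see \cite{Mo}).

\begin{theorem}\label{thm-top}
Let $P$ and $Q$ be connected oriented surfaces in $\hC$. Every homeomorphism $\partial P\to\partial Q$ that respects the boundary orientations extends to a homeomorphism $P\to Q$.
\end{theorem}

We also use a case of Janiszewski's theorem \cite[Section 1.1]{Po}: if neither of two disjoint compact subsets of $\hC$ separates two given points, then their union does not separate them.

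\begin{lemma}\label{lem-degree}
Let $L\subset\bC$ be a disc and $f\colon L\to\bC$ a continuous injection. Suppose $F\colon L\to\bC$ is continuous, equals $f$ on $\partial L$, and is smooth with nowhere vanishing Jacobian in $\Int L$. Then $F$ is a bijection onto $f(L)$.
\end{lemma}

\begin{proof}
The Jacobian has constant sign. So the number of preimages of a point not on $f(\partial L)$ is the absolute value of the winding number of $f|_{\partial L}$ around it. This is $1$ inside the curve and $0$ outside. Since $F$ is open on $\Int L$ and omits the outside of the curve, no interior point is mapped to the curve.
\end{proof}

\section{Piecewise linear maps of polynomial height}\label{sec-height}

In this section all sets lie in $\bR^2$, and $N\geq2$ is an integer. A \emph{simplex} is a point, a segment or a non-degenerate triangle.

\begin{definition}
The \emph{height} of a reduced fraction $p/q$ is $\max\{|p|,|q|\}$. The height of a rational point is the larger of the heights of its coordinates. A set has height at most $N$ if it is a finite union of simplices whose vertices have height at most $N$. A continuous injection $f\colon X\to\bR^2$ has height at most $N$ if $X$ is a finite union of simplices on which $f$ is affine, and the vertices of these simplices and their images have height at most $N$.
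\end{definition}

We call an object \emph{controlled} if it has height at most $N^C$, where $C$ denotes an absolute constant. Each statement below is proved for every $N$, so it also applies to controlled data, with a larger exponent in the conclusion. We may therefore apply such statements a bounded number of times in succession. Taking unions of sets, or gluing maps into a continuous injection, does not increase the height. We may therefore apply them any number of times in parallel.

There are at most $N^8$ points of height at most $N$. The value of a fixed rational function with integer coefficients at controlled numbers is controlled, and a non-zero controlled number has absolute value between $N^{-C}$ and $N^C$. In particular, disjoint controlled sets are at distance at least $N^{-C}$. Likewise, the sides, altitudes and area of a triangle with controlled vertices lie between $N^{-C}$ and $N^C$.

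\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item There is a triangulation $T_N$ of $[-2N,2N]^2$ with controlled vertices in which every set of height at most $N$ is a subcomplex. A map of height at most $N$ is affine on each simplex of $T_N$ in its domain, and sends the vertices of that simplex to controlled points.
\item Inverses of controlled maps, their restrictions to controlled sets, and compositions of two controlled maps are controlled.
\item Between two oriented controlled arcs, or two oriented controlled Jordan curves, there is a controlled orientation-preserving homeomorphism.
\item Let $\Omega$ be a bounded complementary component of a set of height at most $N$, and let $a\neq b$ be points of $\partial\Omega$ of height at most $N$. Then some controlled arc from $a$ to $b$ lies in $\Omega$ except for its endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut the square along all lines through two points of height at most $N$, and triangulate the resulting convex cells by diagonals. Every vertex is an intersection of two lines with controlled coefficients. Every simplex with vertices of height at most $N$ is a subcomplex. Hence a simplex of $T_N$ in the domain of $f$ lies in one of the simplices that define $f$. The images of its vertices are computed from their barycentric coordinates, which are controlled.

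(2) The claim on inverses is immediate, and the claim on restrictions follows from (1). If $f$ and $g$ have height at most $N$, then $g\circ f$ is affine on $f^{-1}(s)$ for every simplex $s$ of $T_N$ in the image of $f$. Now apply (1) to $f^{-1}$ and to $g$.

(3) By (1), a controlled arc is a chain of $p\leq N^C$ segments with controlled vertices. Map it onto $[0,1]\times\{0\}$ by sending the $i^{\text{th}}$ vertex to $(i/p,0)$, and use (2). In the case of Jordan curves, cut each curve into two arcs.

(4) The set $\Omega$ is a union of open simplices of $T_N$, and it stays connected when the vertices are removed. So there are distinct triangles $t_1,\dots,t_p$ with interiors in $\Omega$, such that $a\in t_1$, $b\in t_p$, and consecutive triangles share an edge whose midpoint is in $\Omega$. Join in succession $a$, the barycentre of $t_1$, the first midpoint, the barycentre of $t_2$, and so on up to $b$.
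\end{proof}

By (1), a surface in $\bR^2$ is controlled if and only if its boundary is, and the components of a controlled set are controlled. The case of discs in the next lemma uses the construction of \cite{ASS}.

\begin{lemma}\label{lem-annulus}
Let $P$ and $Q$ be two oriented discs or two oriented annuli. Every controlled homeomorphism $f\colon\partial P\to\partial Q$ that respects the boundary orientations extends to a controlled homeomorphism $P\to Q$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be discs. Choose controlled points $p_1,\dots,p_m$ in cyclic order on $\partial P$, such that the arcs between consecutive points are segments on which $f$ is affine. Then $m\leq N^C$. The polygon $P$ has a triangulation whose vertices are exactly the $p_i$. To get one, triangulate by diagonals between corners, and then insert the remaining $p_i$ one at a time by splitting the adjacent triangle. The same triples of indices triangulate the strictly convex polygon $\Pi$ with vertices $(i,i^2)$, $1\leq i\leq m$. So $p_i\mapsto(i,i^2)$ extends to a controlled homeomorphism $F\colon P\to\Pi$. In the same way $f(p_i)\mapsto(i,i^2)$ extends to $G\colon Q\to\Pi$. The map $G^{-1}\circ F$ is controlled and extends $f$.

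Now let $P$ and $Q$ be annuli. Choose controlled points $a_1\neq a_2$ on one boundary curve of $P$, and $b_1\neq b_2$ on the other. Lemma \ref{lem-basic}(4) gives a controlled cross-cut $\alpha_1$ from $a_1$ to $b_1$. It does not separate $\Int P$, so a second application gives a controlled cross-cut $\alpha_2$ from $a_2$ to $b_2$ that is disjoint from $\alpha_1$. Choose cross-cuts $\alpha_i'$ of $Q$ from $f(a_i)$ to $f(b_i)$ in the same way, and extend $f$ by controlled homeomorphisms $\alpha_i\to\alpha_i'$.

The cuts divide $P$ into two discs. One is bounded by the cuts and the positively oriented boundary arcs from $a_1$ to $a_2$ and from $b_2$ to $b_1$. The other is bounded by the cuts and the two remaining arcs. The same description holds in $Q$. Since $f$ respects orientations, it maps the boundaries of the two discs in $P$ onto those of the two discs in $Q$. The first case now applies.
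\end{proof}

The number of holes in the next proposition may be a power of $N$, so we cannot treat them one after another. We move all of them at once.

\begin{proposition}\label{prop-extension}
Let $h\colon P\to Q$ be a homeomorphism between surfaces such that $h|_{\partial P}$ is controlled. Then there is a controlled homeomorphism $P\to Q$ that equals $h$ on $\partial P$.
\end{proposition}

\begin{proof}
The components can be treated in parallel, so assume $P$ is connected. Write $P=D_0\setminus\bigcup_{i=1}^m\Int D_i$ and $Q=E_0\setminus\bigcup_{i=1}^m\Int E_i$, where the $D_i$ and $E_i$ are the discs bounded by the boundary curves. We are free to change $P$ and $Q$ by controlled homeomorphisms.

Suppose $h(\partial D_0)=\partial E_i$ with $i\neq0$. By Lemmas \ref{lem-basic}(3) and \ref{lem-annulus}, the annulus $E_0\setminus\Int E_i$ has a controlled self-homeomorphism that exchanges its boundary curves. After applying it to $Q$ and renumbering, we may assume that $h(\partial D_i)=\partial E_i$ for all $i$. Next extend $h|_{\partial D_0}$ to a controlled homeomorphism $F\colon D_0\to E_0$, and choose a controlled homeomorphism $G$ from $E_0$ onto $S:=[0,1]^2$. Apply $G\circ F$ to $P$ and $G$ to $Q$. We may thus assume that $D_0=E_0=S$ and that $h$ is the identity on $\partial S$. Then $h$ preserves the orientation of the plane, so each map $h\colon\partial D_i\to\partial E_i$ preserves the counterclockwise orientation.

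We use the following operation, which we call a \emph{move}. Let $B_1,\dots,B_m$ be disjoint controlled discs in $\Int S$. Let $X_i,Y_i\subset\Int B_i$ be discs, and let $f_i\colon\partial X_i\to\partial Y_i$ be controlled homeomorphisms that preserve the counterclockwise orientation. Lemma \ref{lem-annulus}, applied in parallel to the annuli $B_i\setminus\Int X_i$, gives a controlled homeomorphism
\[
S\setminus\bigcup_i\Int X_i\to S\setminus\bigcup_i\Int Y_i
\]
that extends the $f_i$ and is the identity outside the $B_i$.

The discs $D_1,\dots,D_m$ lie in the interiors of disjoint controlled discs in $\Int S$. Indeed, take a triangulation from Lemma \ref{lem-basic}(1) in which $S$ and the $D_i$ are subcomplexes. The simplicial neighbourhoods of the $D_i$ in its second barycentric subdivision are disjoint, controlled, and miss $\partial S$. They are regular neighbourhoods of discs, and hence are discs \cite[Chapter 3]{RS}. The same applies to $E_1,\dots,E_m$.

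Each $\Int D_i$ contains $m$ controlled points with different first coordinates. For example, take equally spaced points on a non-vertical segment from the barycentre of one of its triangles towards a vertex. So we can pick controlled points $p_i\in\Int D_i$ with pairwise different first coordinates. Likewise, pick controlled points $q_i\in\Int E_i$ with pairwise different second coordinates. Let $r_i$ have the first coordinate of $p_i$ and the second coordinate of $q_i$. The vertical segments $[p_i,r_i]$ are pairwise disjoint, and so are the horizontal segments $[r_i,q_i]$.

Let $I=[-N^{-C},N^{-C}]^2$, where $C$ is a large absolute integer. Then $p_i+I\subset D_i$ and $q_i+I\subset E_i$. Moreover, the rectangles $[p_i,r_i]+2I$ are pairwise disjoint and lie in $\Int S$, and the same holds for the rectangles $[r_i,q_i]+2I$. Perform four moves:
\[
D_i\ \longrightarrow\ p_i+I\ \longrightarrow\ r_i+I\ \longrightarrow\ q_i+I\ \longrightarrow\ E_i.
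\]
The discs $B_i$ are, in turn, the neighbourhoods of the $D_i$, the vertical rectangles, the horizontal rectangles, and the neighbourhoods of the $E_i$. The maps $f_i$ come from Lemma \ref{lem-basic}(3) in the first move and are translations in the next two. In the last move choose them so that the four boundary maps compose to $h|_{\partial D_i}$. The composition of the four moves is the required homeomorphism.
\end{proof}

We deduce an untangling statement in the spirit of \cite{MSTW}. The bound in it does not depend on the map $e$.

\begin{corollary}\label{cor-untangle}
Let $Q$ be a controlled surface, let $\Gamma$ be a controlled union of disjoint Jordan curves, and let $e\colon\Gamma\to\Int Q$ be any continuous injection. Then there is a homeomorphism $\psi\colon Q\to Q$, equal to the identity on $\partial Q$, such that $\psi\circ e$ is controlled.
\end{corollary}

\begin{proof}
Let $J_1,\dots,J_m$ be the components of $\partial Q\cup e(\Gamma)$, so that $m\leq N^C$. Record the way these curves are nested by a string of $m$ pairs of brackets. If the pair belonging to $J_i$ occupies the positions $s<t$, let $J_i'$ be the boundary of the square $[s,t]^2$. The curves $J_i'$ are disjoint and controlled, and they are nested in the same way as the $J_i$.

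By Lemma \ref{lem-basic}(3) there are homeomorphisms $\theta_i\colon J_i\to J_i'$, preserving the counterclockwise orientation, such that $\theta_i$ is controlled if $J_i\subset\partial Q$, and $\theta_i\circ e$ is controlled on $e^{-1}(J_i)$ otherwise. Apply Theorem \ref{thm-top} to each bounded region cut out by the curves. This extends the $\theta_i$ to a continuous injection $\theta$ of the union of the discs bounded by the $J_i$, and this union contains $Q$. Proposition \ref{prop-extension} gives a controlled homeomorphism $g\colon Q\to\theta(Q)$ that equals $\theta$ on $\partial Q$. Put $\psi=g^{-1}\circ\theta|_Q$. Then $\psi\circ e=g^{-1}\circ(\theta\circ e)$ is controlled.
\end{proof}

\section{From moderate homeomorphisms to piecewise linear ones}\label{sec-pl}

\begin{lemma}\label{lem-bricks}
For every open set $U\subset\bR^2$ and every integer $R\geq2$ there is a surface $P\subset U$ of height at most $R^6$ with
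\[
\{w_U\leq R\}\subset\Int P\qquad\text{and}\qquad P\subset\{w_U\leq R^2\}.
\]
\end{lemma}

\begin{proof}
Take the grid of closed squares of side $1/(4R)$ and shift every second row by half a side. Two squares that meet now share a segment, so any finite union of squares is a surface. Let $P$ be the union of the squares that meet the compact set $\{w_U\leq R\}$. This set lies in $\Int P$. The squares have diameter less than $1/(2R)$, so $P\subset U$ and $w_U\leq2R\leq R^2$ on $P$. Their vertices have height at most $16R^2\leq R^6$.
\end{proof}

\begin{proposition}\label{prop-pl}
Suppose there is a moderate homeomorphism between open sets $U,V\subset\bR^2$. Then there are a moderate homeomorphism $g\colon U\to V$, a locally finite triangulation $T$ of $U$, and a constant $A_1$, such that for every triangle $t$ of $T$ and every $x\in t$:
\begin{enumerate}
\item $g$ is affine on $t$, and the vertices of $t$ and of $g(t)$ have height at most $w_U(x)^{A_1}$;
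\item $w_U\leq w_U(x)^{A_1}$ on $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ satisfy \eqref{eq-moderate} with an integer $A$. Put $R_0=2$ and $R_{j+1}=R_j^{2A}$. For $j\geq0$ let $P_j\subset U$ and $Q_j\subset V$ be the surfaces given by Lemma \ref{lem-bricks} for $R=R_{2j+1}$ and $R=R_{2j}$, respectively. By \eqref{eq-moderate},
\[
Q_j\subset\Int h(P_j)\qquad\text{and}\qquad h(P_j)\subset\Int Q_{j+1}.
\]
Thus $h$ maps $\partial P_j$ into the interior of the surface $Q_{j+1}\setminus\Int Q_j$. Apply Corollary \ref{cor-untangle} to this surface, with $N=R_{2j+2}$ and $e=h|_{\partial P_j}$. The resulting homeomorphisms, together with the identity on $Q_0$, glue to a homeomorphism $\psi$ of $V$ that preserves every $Q_j$. The map $h_1:=\psi\circ h$ satisfies
\begin{equation}\label{eq-sandwich}
Q_j\subset h_1(P_j)\subset Q_{j+1},
\end{equation}
and $h_1|_{\partial P_j}$ has height at most $R_{2j+2}^C$, with $C$ absolute.

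Let $S_0=P_0$ and $S_j=P_j\setminus\Int P_{j-1}$ for $j\geq1$. Proposition \ref{prop-extension} gives homeomorphisms $g_j\colon S_j\to h_1(S_j)$ that equal $h_1$ on $\partial S_j$ and have height at most $N_j:=R_{2j+2}^{C'}$, with $C'$ an absolute integer. They glue to a homeomorphism $g\colon U\to V$. If $j\geq1$ and $x\in S_j$, then \eqref{eq-sandwich} gives $g(x)\in Q_{j+1}\setminus\Int Q_{j-1}$. Hence
\begin{equation}\label{eq-shell}
w_U(x),\ w_V(g(x))\in[R_{2j-2},R_{2j+3}],\qquad\text{where }R_{2j+3}=R_{2j-2}^{(2A)^5}.
\end{equation}
On $S_0$ both quantities lie in $[2,R_3]$. Therefore $g$ is moderate.

For each $j$ take the triangles of $T_{N_j}$ that lie in $S_j$. Together they form a locally finite family of triangles with disjoint interiors that covers $U$, and $g$ is affine on each of them. The vertices coming from neighbouring shells need not match. To correct this, join the barycentre of each triangle to all vertices of the family that lie on its boundary. The result is a triangulation $T$ of $U$. The vertices of a triangle of $T$ in $S_j$ come from the shells with indices $j-1$, $j$ and $j+1$. So they and their images have height at most $N_{j+1}^{C''}$, with $C''$ absolute. Both (1) and (2) now follow from \eqref{eq-shell} and the bound on $S_0$.
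\end{proof}

\section{Schwartz equivalence of planar open sets}\label{sec-smooth}

\begin{proposition}\label{prop-smooth}
Let $g\colon U\to V$ and $T$ be as in Proposition \ref{prop-pl}. Then there is a diffeomorphism $\phi\colon U\to V$ that satisfies the hypotheses of Lemma \ref{lem-tempered}(2).
\end{proposition}

\begin{proof}
Constants denoted by $C$ depend only on $A_1$, and those denoted by $C_k$ depend also on the order of differentiation. When working near an edge or a vertex, we write $W$ for the value of $w_U$ at the midpoint of the edge or at the vertex. On each triangle containing that edge or vertex we have $W^{1/A_1}\leq w_U\leq W^{A_1}$. The sides and altitudes of such a triangle, as well as $\|Dg\|$ and $|\det Dg|$ on it, lie between $W^{-C}$ and $W^C$.

\emph{Step 1: the edges.}
Fix a smooth $\beta\colon\bR\to\bR$ with $0\leq\beta'\leq1$ and $\beta(s)=\max\{s,0\}$ for $|s|\geq1/2$. Fix also a smooth $\tau$ on $[0,1]$ with
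\[
\tfrac12\min\{s,1-s\}\leq\tau(s)\leq\min\{s,1-s\},
\]
where the second inequality is an equality for $s\notin(1/3,2/3)$.

Let $e$ be an edge of $T$. Choose Euclidean coordinates $(x,y)$ in which $e=[0,\ell]\times\{0\}$. On the two triangles adjacent to $e$ we have
\[
g(x,y)=c+xa+yb+\max\{y,0\}\,d,
\]
with vectors $a,b,d$ of length at most $W^C$. Since $g$ is injective, $\det(a,b)$ and $\det(a,b+d)$ have the same sign. Both have absolute value at least $W^{-C}$. Let $\eps=W^{-C^*}$, where $C^*$ is large and depends only on $A_1$, and put
\[
\eta(x)=\eps\ell\,\tau(x/\ell),\qquad L_e=\{(x,y):0\leq x\leq\ell,\ |y|\leq\eta(x)\}.
\]
Apart from the endpoints of $e$, the disc $L_e$ lies in the interior of the quadrilateral whose vertices are these endpoints and the barycentres of the two triangles. So different discs $L_e$ meet only at vertices of $T$. On $L_e$, for $0<x<\ell$, define
\[
g_1(x,y)=c+xa+yb+\eta(x)\,\beta\big(y/\eta(x)\big)\,d.
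\]
Do this for every edge, and let $g_1=g$ at all other points. The map $g_1$ is continuous, and it is smooth away from the vertices. With $s=y/\eta(x)$ we have
\[
\partial_xg_1=a+\eta'(x)\big(\beta(s)-s\beta'(s)\big)d,\qquad\partial_yg_1=b+\beta'(s)d,
\]
and therefore
\[
\det Dg_1=(1-\beta'(s))\det(a,b)+\beta'(s)\det(a,b+d)+O(\eps|b||d|).
\]
For large $C^*$ the error is at most half of the main term in absolute value. So, away from the vertices,
\begin{equation}\label{eq-first}
\|Dg_1\|\leq w_U^C,\qquad|\det Dg_1|\geq w_U^{-C}.
\end{equation}
At a point of $L_e$ whose distance from both endpoints is at least $\varrho\in(0,1]$ we have $\eta(x)\geq\eps\varrho/3$. Differentiating the formula for $g_1$ gives, at such a point,
\begin{equation}\label{eq-higher}
|g_1^{(k)}|\leq(W/\varrho)^{C_k},\qquad|k|\geq1.
\end{equation}
Outside the discs $L_e$ the map $g_1$ is locally affine. By Lemma \ref{lem-degree}, $g_1$ maps each $L_e$ bijectively onto $g(L_e)$. Hence $g_1\colon U\to V$ is a homeomorphism.

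\emph{Step 2: the vertices.}
Let $v$ be a vertex. Let $r=r_v$ be the minimum of $1$ and a quarter of the smallest altitude of a triangle containing $v$, so that $r\geq W^{-C}$. The closed discs $B_v$ with centre $v$ and radius $r_v$ are pairwise disjoint, and $B_v$ meets $L_e$ only if $v$ is an endpoint of $e$. In that case $r\leq\ell/4$, so $\eta$ is linear on the part of $L_e$ in $B_v$.

Use complex coordinates centred at $v$ and at $g(v)$, reflecting the target if necessary so that $g_1$ preserves orientation on $B_v$. By the previous paragraph, $g_1$ is positively homogeneous of degree one on $B_v$. Thus
\[
g_1(re^{t+i\theta})=re^{t+\lambda(\theta)+i\mu(\theta)},\qquad t\leq0,
\]
with smooth real functions $\lambda$ and $\mu$, where $\mu(0)\in[0,2\pi)$. Since $g_1$ is injective and preserves orientation, both $\lambda(\theta)$ and $\mu(\theta)-\theta$ are $2\pi$-periodic. Euler's identity $g_1(z)=Dg_1(z)z$ and \eqref{eq-first} give $W^{-C}\leq e^\lambda\leq W^C$. The Jacobian of $g_1$ is $e^{2\lambda}\mu'$, so $\mu'\geq W^{-C}$. Applying \eqref{eq-higher} on $\partial B_v$ shows that the derivatives of order $k$ of $\lambda$ and $\mu$ are bounded by $W^{C_k}$.

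Fix a smooth non-decreasing $\chi$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. Put $\lambda_0=\min\lambda$ and
\begin{align*}
\Lambda(t,\theta)&=t+\lambda_0+\chi(t)\big(\lambda(\theta)-\lambda_0\big),\\
M(t,\theta)&=\theta+\chi(t+2)\big(\mu(\theta)-\theta\big).
\end{align*}
Define $\phi(re^{t+i\theta})=re^{\Lambda+iM}$ and $\phi(0)=0$ on $B_v$. Do this for every vertex, and let $\phi=g_1$ elsewhere. We have $\phi=g_1$ for $t\geq-1$ and $\phi(z)=e^{\lambda_0}z$ for $t\leq-4$. So $\phi$ is smooth on $U$.

Note that $\partial_\theta\Lambda=0$ for $t\leq-2$ and $\partial_tM=0$ for $t\geq-3$. Also $\partial_t\Lambda\geq1$ and $\partial_\theta M\geq\min\{1,\mu'\}$. Hence on $B_v$
\[
\det D\phi=e^{2(\Lambda-t)}\,\partial_t\Lambda\,\partial_\theta M\geq e^{2\lambda_0}\min\{1,\min\mu'\}\geq W^{-C}.
\]
For $-4\leq t\leq0$, the bounds on $r$, $\lambda$ and $\mu$ give $|\phi^{(k)}|\leq W^{C_k}$ for $|k|\geq1$. For $t\leq-4$ the same bound is clear. Outside the discs $B_v$ we use \eqref{eq-first} and \eqref{eq-higher}, taking for $\varrho$ the smaller of the radii at the two endpoints of $e$. Thus $|\det D\phi|\geq w_U^{-C}$ and $|\phi^{(k)}|\leq w_U^{C_k}$ on all of $U$.

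By Lemma \ref{lem-degree}, $\phi$ maps each $B_v$ bijectively onto $g_1(B_v)$. So $\phi\colon U\to V$ is a diffeomorphism. Finally, for each $x\in U$ we have $\phi(x)=g_1(x')=g(x'')$. Here $x$ and $x'$ are equal or lie in the same $B_v$, and $x'$ and $x''$ are equal or lie in the same $L_e$. Property (2) of Proposition \ref{prop-pl} gives $w_U(x)^{1/C}\leq w_U(x'')\leq w_U(x)^C$. Since $g$ is moderate, so is $\phi$.
\end{proof}

\begin{theorem}\label{thm-main}
Two open subsets of $\bR^2$ are Schwartz equivalent if and only if there is a moderate homeomorphism between them.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem-tempered}(1). Sufficiency follows from Propositions \ref{prop-pl} and \ref{prop-smooth} and Lemma \ref{lem-tempered}(2).
\end{proof}

\begin{corollary}\label{cor-qc}
Let $U,V\subset\bC$ be open. If some homeomorphism $h\colon U\to V$ is bi-H\"older for the spherical distance, then $U$ and $V$ are Schwartz equivalent. In particular, this holds if a quasiconformal self-map of $\hC$ takes $U$ onto $V$.
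\end{corollary}

\begin{proof}
The map $h$ extends to a bi-H\"older homeomorphism between the closures in $\hC$, and the extension takes boundary to boundary. So $\delta_V\circ h\leq C\delta_U^\alpha$ for some $C,\alpha>0$, and likewise for $h^{-1}$. By \eqref{eq-spherical}, $h$ is moderate. Quasiconformal self-maps of $\hC$ are bi-H\"older for the spherical distance \cite[Chapter II]{LV}.
\end{proof}

\section{Polynomially connected domains}\label{sec-ends}

\begin{definition}
For a domain $U\subset\bC$, let $\cE(U)$ be the set of components of $\hC\setminus U$. For $K,K'\in\cE(U)$, let $\rho_U(K,K')$ be the infimum of those $\eps>0$ for which some finite sequence in $\hC\setminus U$ starts in $K$, ends in $K'$, and has all its steps of spherical length less than $\eps$.
\end{definition}

Two points of a compact metric space lie in the same component exactly when they can be joined by such sequences for every $\eps$. Hence $\rho_U$ is an ultrametric. The space $\cE(U)$ is compact, being a continuous image of $\hC\setminus U$.

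Write $U_\eps=\{\delta_U\geq\eps\}$, which is a compact subset of $U$. Its complement in $\hC$ is the union of the open spherical balls of radius $\eps$ centred on $\hC\setminus U$. So every component of $\hC\setminus U_\eps$ contains an element of $\cE(U)$, and
\begin{equation}\label{eq-chain}
K\text{ and }K'\text{ lie in the same component of }\hC\setminus U_\eps\iff\rho_U(K,K')<2\eps.
\end{equation}

\begin{lemma}\label{lem-invariant}
A moderate homeomorphism $h\colon U\to V$ between planar domains induces a bi-H\"older bijection $\cE(U)\to\cE(V)$.
\end{lemma}

\begin{proof}
For $K\in\cE(U)$, let $\Omega_K(\eps)$ be the intersection of $U$ with the component of $\hC\setminus U_\eps$ that contains $K$. It is non-empty, since that component is either $\hC$ or has a boundary point in $U$. It is connected, by Janiszewski's theorem applied to $U_\eps$ and $\hC\setminus U$. We use the same notation in $V$.

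Choose $A$ such that $h(U\setminus U_{\eps^A})\subset V\setminus V_\eps$ for all $\eps\leq1/2$, and likewise for $h^{-1}$. Then $h(\Omega_K(\eps^A))$ lies in one component $G_\eps$ of $\hC\setminus V_\eps$. The sets $G_\eps\setminus V$ are non-empty compact unions of elements of $\cE(V)$, and they decrease as $\eps\to0$. By \eqref{eq-chain}, their intersection is a single element $h_*K$. It satisfies $h(\Omega_K(\eps^A))\subset\Omega_{h_*K}(\eps)$.

Using \eqref{eq-chain} again, $\rho_U(K,K')<2\eps^A$ implies $\rho_V(h_*K,h_*K')<2\eps$. So $h_*$ is H\"older, and the same is true of $(h^{-1})_*$. If $K''=(h^{-1})_*h_*K$, then $\Omega_K(\eps^{A^2})\subset\Omega_{K''}(\eps)$ for all $\eps\leq1/2$, and hence $K''=K$. By symmetry the two maps are mutually inverse.
\end{proof}

\begin{lemma}\label{lem-exhaust}
Let $U\subset\bC$ be polynomially connected. There is $A$ such that for every small $\eps$ there is a connected surface $P$ with $U_\eps\subset\Int P$ and $P\subset U_{\eps^A}$, each of whose holes contains an element of $\cE(U)$. For such a surface,
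\begin{equation}\label{eq-holes}
\rho_U(K,K')<2\eps^A\ \Longrightarrow\ K,K'\text{ lie in one hole of }P\ \Longrightarrow\ \rho_U(K,K')<2\eps.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-spherical} and polynomial connectedness, there is $A'$ such that $U_\eps$ lies in one component of $U_{\eps^{A'}}$. By Lemma \ref{lem-bricks}, there is $A$ such that $U_{\eps^{A'}}$ lies in the interior of a surface contained in $U_{\eps^A}$. Let $P'$ be the component of this surface that contains $U_\eps$. Let $P$ be the union of $P'$ with those of its holes that lie in $U$. Each component of $\hC\setminus U_{\eps^A}$ misses $P'$ and meets $\hC\setminus U$, so it misses the added holes. Thus $P\subset U_{\eps^A}$. The implications \eqref{eq-holes} follow from \eqref{eq-chain}.
\end{proof}

\begin{theorem}\label{thm-ends}
Let $U,V\subset\bC$ be domains, and suppose $U$ is polynomially connected. Then $U$ and $V$ are Schwartz equivalent if and only if $V$ is polynomially connected and there is a bi-H\"older bijection $(\cE(U),\rho_U)\to(\cE(V),\rho_V)$.
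\end{theorem}

\begin{proof}
Necessity follows from Lemmas \ref{lem-tempered}(1) and \ref{lem-invariant}. For sufficiency, use the bijection to identify $\cE(U)$ and $\cE(V)$ with one set $\cE$. Choose $A\geq2$ large and $\eps_0$ small, so that for $\eps\leq\eps_0$ Lemma \ref{lem-exhaust} holds for both domains and
\[
\rho_U<2\eps^A\Rightarrow\rho_V<2\eps,\qquad\rho_V<2\eps^A\Rightarrow\rho_U<2\eps.
\]
Put $\eps_{j+1}=\eps_j^{A^2}$. Let $P_j\subset U$ and $Q_j\subset V$ be given by Lemma \ref{lem-exhaust} for $\eps=\eps_{2j+1}$ and $\eps=\eps_{2j}$, respectively. Then $P_j\subset\Int P_{j+1}$ and $Q_j\subset\Int Q_{j+1}$. The holes of these surfaces define partitions $\mathcal P_j$ and $\mathcal Q_j$ of $\cE$, with one non-empty class for each hole. By \eqref{eq-holes}, $\mathcal P_j$ refines $\mathcal Q_j$, and $\mathcal Q_{j+1}$ refines $\mathcal P_j$.

Let $H$ be a hole of $Q_j$. Group the holes of $Q_{j+1}$ inside $H$ according to the classes of $\mathcal P_j$. These groups can be enclosed in the interiors of disjoint discs in $\Int H$, one disc for each group. Indeed, Theorem \ref{thm-top} reduces this to the case of round holes placed along a line, with the members of each group consecutive. Do this for every $H$, and let $P_j'$ be the complement of the interiors of all the enclosing discs. Then
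\[
Q_j\subset\Int P_j',\qquad P_j'\subset\Int Q_{j+1},
\]
and the holes of $P_j'$ define the partition $\mathcal P_j$.

The holes of $P_j$ and of $P_j'$ now correspond bijectively, and the correspondence respects inclusions between holes at different levels. For each corresponding pair, choose a homeomorphism between their boundaries that respects the orientations induced from the holes. By Theorem \ref{thm-top}, these maps extend over $P_0$ and over each component of $P_{j+1}\setminus\Int P_j$. We obtain a homeomorphism $h\colon U\to V$ with $h(P_j)=P_j'$ for all $j$.

If $x\in P_{j+1}\setminus P_j$, then $h(x)\in Q_{j+2}\setminus Q_j$. So both $\delta_U(x)$ and $\delta_V(h(x))$ lie between $\eps_{2j+5}=\eps_{2j}^{A^{10}}$ and $\eps_{2j}$. As $P_0$ is compact, $h$ is moderate, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{corollary}\label{cor-disc}
A simply-connected domain $U\subset\bC$ is Schwartz equivalent to $\bD$ if and only if it is polynomially connected. More generally, if $\hC\setminus U$ has $m<\infty$ components, then the following are equivalent:
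\begin{enumerate}
\item $U$ is polynomially connected;
\item $U$ is Schwartz equivalent to some circle domain;
\item $U$ is Schwartz equivalent to every circle domain in $\bC$ with $m$ complementary components in $\hC$.
\end{enumerate}
\end{corollary}

\begin{proof}
A finitely connected circle domain is polynomially connected. Indeed, a point near the boundary can be moved away from the nearest complementary component along a great circle, with $\delta$ increasing, until it reaches a fixed compact set. Any bijection between finite metric spaces is bi-H\"older. So Theorem \ref{thm-ends} gives (1)$\Rightarrow$(3) and (2)$\Rightarrow$(1), and (3)$\Rightarrow$(2) is trivial.
\end{proof}

\section{Schwartz-Koebe theorem for arbitrarily many holes}\label{sec-koebe}

Let $\widehat\bR=\bR\cup\{\infty\}$, which we view as the equator of $\hC$.

\begin{lemma}\label{lem-line}
If $X\subsetneq\widehat\bR$ is compact and contains $\infty$, then $\hC\setminus X$ is polynomially connected.
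\end{lemma}

\begin{proof}
Move a point along a meridian to the nearer of the poles $\pm i$. Its distance to any given point of the equator either increases or stays at least a quarter of a great circle. The two poles can be joined by a fixed path that avoids $X$.
\end{proof}

\begin{theorem}\label{thm-koebe}
Every polynomially connected domain $U\subset\bC$ is Schwartz equivalent to $\hC\setminus X$ for some totally disconnected compact set $X\subset\widehat\bR$ containing $\infty$. If $Y\subset U$ is relatively closed and totally disconnected, then $U\setminus Y$ is Schwartz equivalent to a circle domain whose complementary components are all points.
\end{theorem}

\begin{proof}
Distinct classes of the equivalence relation $\rho_U<\eps$ are at spherical distance at least $\eps$. So there is $\eps_0\leq1/4$ such that for $\eps\leq\eps_0$ there are at most $\eps^{-3}$ classes. Put $\eps_{j+1}=\eps_j^5$. Label the classes of the relation $\rho_U<\eps_j$ by distinct integers in $[0,\eps_j^{-3})$, and let $a_j(K)$ be the label of the class of $K$. Define
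\[
\iota(K)=\sum_{j\geq0}a_j(K)\,\eps_j^4\in[0,1],\qquad X=\iota(\cE(U)).
\]
Let $K\neq K'$, and let $j$ be the first index with $a_j(K)\neq a_j(K')$. The terms with index greater than $j$ add up to at most $2\eps_{j+1}\leq\eps_j^4/2$. Hence
\[
\eps_j^4/2\leq|\iota(K)-\iota(K')|\leq2\eps_j.
\]
Also $\rho_U(K,K')\geq\eps_j$, and $\rho_U(K,K')<\eps_j^{1/5}$ if $j\geq1$. So $\iota$ is a continuous injection and $X$ is compact.

Any finite sequence in $X$ from $\iota(K)$ to $\iota(K')$ has a step that changes $a_j$, and that step has length at least $\eps_j^4/2$. Therefore $X$ is totally disconnected. Since the Euclidean and spherical distances are comparable on $[0,1]$, the chain distance between $\iota(K)$ and $\iota(K')$ lies between constant multiples of $\eps_j^4$ and $\eps_j$. Rotate the sphere about the poles $\pm i$ so that $X$ contains $\infty$. We have found a bi-H\"older bijection $\cE(U)\to\cE(\hC\setminus X)$. By Lemma \ref{lem-line} and Theorem \ref{thm-ends}, there is a Schwartz equivalence $\phi\colon U\to\hC\setminus X$.

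The space $\cS(U\setminus Y)$ is the subspace of $\cS(U)$ of functions that are flat on $Y$, and diffeomorphisms preserve flatness. So $\phi$ restricts to a Schwartz equivalence from $U\setminus Y$ onto the complement of $X\cup\phi(Y)$. This compact set is a countable union of totally disconnected compact sets. By the sum theorem for dimension zero it is totally disconnected, and such a set does not separate the sphere \cite[Chapters II and IV]{HW}.
\end{proof}

\section{A counterexample in higher dimensions}\label{sec-higher}

Let $F$ be the free group on $x_1,x_2,x_3$. For $i=1,2$, Artin's automorphism $\sigma_i$ sends $x_i$ to $x_ix_{i+1}x_i^{-1}$, sends $x_{i+1}$ to $x_i$, and fixes the remaining generator. Put $\alpha=\sigma_1^2\circ\sigma_2^{-2}$. It is well known that $\alpha$ has exponential growth, and we include a short proof.

\begin{lemma}\label{lem-growth}
For every $j\geq1$, one of $\alpha^j(x_1)$ and $\alpha^j(x_2)$ has word length at least $3^j/2$.
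\end{lemma}

\begin{proof}
For $a\in\bR^3$, let $\pi_a$ be the action of $F$ on $\bR$ in which $x_i$ is the reflection in $a_i$. Then $\pi_a\circ\sigma_i=\pi_{a'}$, where $a'$ is obtained by replacing $(a_i,a_{i+1})$ with $(2a_i-a_{i+1},a_i)$. On the differences $(p,q)=(a_2-a_1,a_3-a_2)$, the effect of $\sigma_1$ is $(p,q)\mapsto(p,p+q)$, and that of $\sigma_2^{-1}$ is $(p,q)\mapsto(p+q,q)$. So the effect of $\alpha$ is $(p,q)\mapsto(5p+2q,2p+q)$.

Take $a=(-1,0,1)$. Then $\pi_a(\alpha^j(x_1))$ and $\pi_a(\alpha^j(x_2))$ are reflections whose centres are at least $3^j$ apart. One of them moves $0$ by at least $3^j$. But a word of length $L$ moves $0$ by at most $2L$.
\end{proof}

\begin{theorem}\label{thm-higher}
For every $n\geq3$ there are domains $U,V\subset\bR^n$ that are not Schwartz equivalent, although there is a moderate diffeomorphism between them.
\end{theorem}

\begin{proof}
Let $Z=\{-1,0,1\}$ and $z_0=-4i$. Identify $\pi_1(\bC\setminus Z,z_0)$ with $F$ by standard smooth loops $\gamma_1,\gamma_2,\gamma_3$. By Artin's description of the action of braids on $F$ \cite[Chapter 1]{Bi}, $\alpha^{-1}$ is induced by a pure braid. Represent this braid by disjoint smooth strands $\zeta_i\colon[0,1]\to B(0,2)$ that start and end on $Z$ and are constant near $0$ and $1$.

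Integrate the vector field $\sum_i\chi(z-\zeta_i(t))\zeta_i'(t)$, where $\chi$ is a smooth function with small support that equals $1$ on some ball $B(0,r)$. This gives diffeomorphisms $\varphi_t$ of $\bC$, $0\leq t\leq1$. They are the identity outside $B(0,3)$ and are translations on the three discs of radius $r$ about the points of $Z$. Moreover, $\varphi_1$ is the identity on these discs and induces $\alpha^{-1}$ on $F$. Put $\varphi_{t+j}=\varphi_t\circ\varphi_1^j$ for $j\in\bZ$. On $\bR^n=\bC\times\bR\times\bR^{n-3}$ define a diffeomorphism and two domains by
\[
H(z,t,u)=(\varphi_t(z),t,u),\qquad U=(\bC\setminus Z)\times\bR^{n-2},\qquad V=H(U).
\]

We first check that $H\colon U\to V$ is moderate. It moves points by at most $6$. Every $\varphi_t$, $t\in\bR$, is a translation on each of the three discs, so
\[
\min\{r,\dist(\varphi_t(z),\varphi_t(Z))\}=\min\{r,\dist(z,Z)\}.
\]
The complement of $V$ consists of the graphs of the periodic extensions of the $\zeta_i$, which are Lipschitz. Hence the distance from $(z,t,u)$ to this complement is comparable to $\dist(z,\varphi_t(Z))$. It follows that $w_V\circ H$ and $w_U$ agree up to a bounded factor.

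Suppose that $\phi\colon V\to U$ is a Schwartz equivalence. For $j\geq2$, let $\Gamma_{i,j}$ be the loop in $V$ that runs straight from $(z_0,0,0)$ to $(z_0,j,0)$, follows $\gamma_i\times\{(j,0)\}$, and returns straight. Its length, and the maximum of $w_V$ on it, are $O(j)$. The loop $H^{-1}\circ\Gamma_{i,j}$ represents $\alpha^j(x_i)$ in $\pi_1(U)=F$.

By Lemma \ref{lem-tempered}(1), the length of $\phi\circ\Gamma_{i,j}$ and the maximum of $w_U$ on it are at most $j^C$. Let $\Sigma$ be the closed disc of radius $5$ with the open discs of radius $1/4$ about the points of $Z$ removed. Let $p\colon U\to\Sigma$ be the projection to $\bC\setminus Z$ followed by the radial retraction onto $\Sigma$. This is a homotopy equivalence, and its local Lipschitz constant is at most $w_U$. So the loops $p\circ\phi\circ\Gamma_{i,j}$, which have a common base point, have length at most $j^{2C}$.

Since $\Sigma$ is a compact smooth surface, word length in $\pi_1(\Sigma)$ is bounded by an affine function of the length of a representing loop. Thus the fixed isomorphism $(p\circ\phi\circ H)_*\colon F\to\pi_1(\Sigma)$ sends $\alpha^j(x_i)$ to an element of word length $O(j^{2C})$. An isomorphism of finitely generated groups changes word length by at most a constant factor. This contradicts Lemma \ref{lem-growth}.
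\end{proof}

\section{Examples in the plane}\label{sec-examples}

In this section $d$ denotes the Euclidean distance to the complement of the domain under discussion.

\begin{example}\label{ex-disc}
The following simply-connected domains are Schwartz equivalent to $\bD$.
\begin{enumerate}
\item \emph{H\"older domains}, that is, images of $\bD$ under a H\"older continuous conformal map $f$. The H\"older condition gives $d(f(z))\leq C(1-|z|)^a$ for some $a>0$. Koebe's distortion theorem \cite[Section 1.3]{Po} gives $d(f(z))\geq c(1-|z|)^2$. So $f$ is moderate.
\item \emph{Star-shaped domains}, bounded or not. Suppose $U\neq\bC$ is star-shaped about $0$ and contains $B(0,2r)$. For $x\in U$ and $0<t\leq1$ we have $d(tx)\geq t\,d(x)$. So $d\geq\min\{r,r\,d(x)/|x|\}$ on $[0,x]$, and $U$ is polynomially connected.
\item \emph{Cusps} $U=\{(x,y):x>0,\ 0<y<g(x)\}$, where $g$ is any continuous, positive, non-increasing function. Choose $r$ with $(0,2r)^2\subset U$. Given $(x,y)\in U$, put $t=\min\{r,d(x,y)\}$. On the polygonal path through $(x,y)$, $(t,y)$, $(t,t)$ and $(r,r)$ we have $d\geq t$. So $U$ is polynomially connected.
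\end{enumerate}
\end{example}

\begin{example}
The domains $\bC\setminus\bZ$ and $\bC\setminus\bZ[i]$ are Schwartz equivalent. The first is polynomially connected by Lemma \ref{lem-line}. In the second, move away from the nearest lattice point and then follow lines on which one coordinate is a half-integer. In both domains $\rho(z,z')$ is comparable to $(1+\min\{|z|,|z'|\})^{-2}$ for distinct complementary points $z,z'$. So listing both lattices by non-decreasing modulus, and fixing $\infty$, gives a bi-H\"older bijection.

Neither domain is Schwartz equivalent to $\bC\setminus\{2^j:j\geq1\}$. For this domain the relation $\rho<\eps$ has only $O(\log(1/\eps))$ classes, while for $\bC\setminus\bZ$ it has at least $c\eps^{-1/2}$.
\end{example}

\begin{example}
A variation on Nazarov's example gives a continuum of classes of bounded simply-connected domains. Let $s\geq1$. Put $I_j=(2^{-j},2^{1-j})$, and let $J_j\subset I_j$ be the concentric open interval of length $2^{-j^s}$. Define
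\[
G_s=\big((0,1)\times(-1,0)\big)\cup\bigcup_{j\geq1}\Big(\big(I_j\times(0,1)\big)\cup\big(J_j\times\{0\}\big)\Big).
\]
This is a square with a row of rooms on top, the $j^{\text{th}}$ room being entered through the door $J_j\times\{0\}$. Let $x_0$ be the centre of the square.

A point with $w_{G_s}\leq2^j$ lies in the square, or in one of the first $j$ rooms or doors. It can be joined to $x_0$ inside $\{w_{G_s}\leq2^{j^s+1}\}$ as follows. If it is not in the square, move it horizontally to the axis of its room. Then move it vertically to height $-1/2$, and horizontally to $x_0$. On the other hand, the centre $c_j$ of the $j^{\text{th}}$ room has $w_{G_s}(c_j)=2^{j+1}$, and every path from $c_j$ to $x_0$ meets $\{w_{G_s}\geq2^{j^s+1}\}$.

Suppose $h\colon G_s\to G_t$ is moderate. Join $h(c_j)$ to $h(x_0)$ by two paths of the above kind in $G_t$, and pull them back. This gives $j^s\leq Cj^t$ for all $j$, so $s\leq t$. By symmetry $s=t$. Hence no two of the domains $G_s$, $s\geq1$, are Schwartz equivalent.
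\end{example}

\begin{thebibliography}{MSTW}

\bibitem[AG]{AG} A. Aizenbud and D. Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. (2008); arXiv:0704.2891.

\bibitem[ArSS]{ASS} B. Aronov, R. Seidel and D. Souvaine, \emph{On compatible triangulations of simple polygons}, Comput. Geom. \textbf{3} (1993), 27--35.

\bibitem[BSW]{BSW} M. Babikov, D. Souvaine and R. Wenger, \emph{Constructing piecewise linear homeomorphisms of polygons with holes}, Proc. 9th Canadian Conference on Computational Geometry, 1997.

\bibitem[Bi]{Bi} J. Birman, \emph{Braids, links, and mapping class groups}, Princeton University Press, 1974.

\bibitem[DP]{DP} S. Daneri and A. Pratelli, \emph{A planar bi-Lipschitz extension theorem}, arXiv:1110.6124.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem[LV]{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

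\bibitem[MSTW]{MSTW} J. Matou\v sek, E. Sedgwick, M. Tancer and U. Wagner, \emph{Untangling two systems of noncrossing curves}, arXiv:1302.6475.

\bibitem[Mo]{Mo} E. Moise, \emph{Geometric topology in dimensions 2 and 3}, Springer, 1977.

\bibitem[MP]{MP} C. Mora-Corral and A. Pratelli, \emph{Approximation of piecewise affine homeomorphisms by diffeomorphisms}, J. Geom. Anal. \textbf{24} (2014), 1398--1424.

\bibitem[Mu]{Mu} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. \textbf{72} (1960), 521--554.

\bibitem[Po]{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[PS]{PS} E. Prywes and A. Shaviv, \emph{On Schwartz equivalence of quasidiscs and other planar domains}, arXiv:2006.05375.

\bibitem[Ri]{Ri} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

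\bibitem[RS]{RS} C. Rourke and B. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem[Sh]{Shaviv} A. Shaviv, \emph{Tempered distributions and Schwartz functions on definable manifolds}, arXiv:1802.01094.

\end{thebibliography}

\end{document}
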